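# The stress defect in the Hookean dumbbell model: existence in the plane, and non-existence for some finite-energy data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dębiec and Süli constructed global generalised solutions of the Hookean dumbbell model with centre-of-mass diffusion, in which the polymer stress carries a defect measure. We show that this defect is always an $L^{4/3}$ function. In two dimensions it vanishes whenever the initial stress lies in $L^p$ for some $p>1$. We then show that it cannot be removed in general: in dimensions two and three there are arbitrarily small finite-energy data that admit no weak solution satisfying the energy inequality, on any time interval.

## 1. Results

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded Lipschitz domain, let $\nu,\mu>0$, and let $M$ be the standard Gaussian density on $\mathbb R^d$. The model is

$$\partial_tu+\operatorname{div}(u\otimes u)-\nu\Delta u+\nabla\Pi=\operatorname{div}\sigma,\qquad \operatorname{div}u=0,\qquad \sigma=\sigma(\psi)=\int q\otimes q\,\psi\,dq,\tag{1}$$

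$$\partial_t\psi+u\cdot\nabla_x\psi+\operatorname{div}_q((\nabla u)q\,\psi)-\mu\Delta_x\psi=\operatorname{div}_q(\nabla_q\psi+q\psi),\tag{2}$$

with $u=0$ and $\partial_n\psi=0$ on $\partial\Omega$. We write $\|\cdot\|$ for the $L^2(\Omega)$ norm, $\sigma_0=\sigma(\psi_0)$, and $\mathcal H(\psi)=\iint\psi\log(\psi/M)$.

Data $(u_0,\psi_0)$ are *admissible* if $u_0\in L^2$ is divergence-free, $\psi_0(x,\cdot)$ is a probability density for a.e. $x$, and $\mathcal H(\psi_0)<\infty$. This implies $\sigma_0\in L^1$.

A *weak solution* on $(0,T)$ is a pair attaining the data such that:

- $u\in C_w([0,T];L^2)\cap L^2(0,T;H^1_0)$;
- $\psi\in C_w([0,T];L^1)$ and $\psi(t,x,\cdot)$ is a probability density;
- $\sup_t\mathcal H(\psi(t))<\infty$ and $\iiint M|\nabla_{x,q}\sqrt{\psi/M}|^2<\infty$;
- (1) holds against smooth divergence-free fields with compact support in $\Omega$, and (2) holds in weak form against smooth functions with compact support in $\overline\Omega\times\mathbb R^d$.

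We call it *dissipative* if at least one of the following two inequalities holds for a.e. $t$:

$$\tfrac12\|u(t)\|^2+\tfrac12\int\operatorname{tr}\sigma(t)+\int_0^t\Big(\nu\|\nabla u\|^2+\int\operatorname{tr}(\sigma-\mathrm{Id})\Big)\le\tfrac12\|u_0\|^2+\tfrac12\int\operatorname{tr}\sigma_0,\tag{3}$$

$$\tfrac12\|u(t)\|^2+\mathcal H(\psi(t))+\nu\int_0^t\|\nabla u\|^2\le\tfrac12\|u_0\|^2+\mathcal H(\psi_0).\tag{4}$$

### Previous results

Barrett and Süli [BS18] proved existence of weak solutions for $d=2$ when $\partial\Omega\in C^{2,\alpha}$, $u_0\in H_0^1$ and $\sigma_0\in H^1$. La [La] treated a wider class of kinetic data in the plane. For $d=3$, [BS18] gives solutions in which $\sigma$ in (1) is replaced by $\sigma+\mathfrak m$, with a positive semidefinite defect measure $\mathfrak m$.

The strongest results I know are those of Dębiec and Süli [DS]. For all admissible data, their Theorem 3.1 gives a *generalised dissipative solution*. This is a solution with a defect $\mathfrak m$ that satisfies (3) with additional nonnegative defect terms on the left. Their solution also satisfies (4). For $d=2$ they prove that:

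- $\mathfrak m$ is a function if $\sigma_0\in L^2$;
- $\mathfrak m=0$ if moreover $\partial\Omega\in C^{2,\alpha}$, $u_0\in H^1_0$ and $\sigma_0\in W^{1/2,4/3}_n$.

Existence of weak solutions for all admissible data is left open there in both dimensions. It is known for modified models [BS12, DS23, ZZZ].

### New results

**Theorem 1.** For admissible data, the solution constructed in [DS, Theorem 3.1] has the following properties.

1. For $d=2,3$, both $\sigma$ and $\mathfrak m$ belong to $L^{4/3}((0,T)\times\Omega)$.
2. If $d=2$ and $\sigma_0\in L^p$ for some $p\in(1,\infty)$, then $\mathfrak m=0$. Thus a global weak solution satisfying (3) and (4) exists, and $\sigma\in L^\infty_tL^p_x\cap L^{2p}_{t,x}$.

**Theorem 2.** Let $d\in\{2,3\}$, and let $\Omega,\nu,\mu$ be arbitrary as above. There are admissible data, with $\|u_0\|^2+\mathcal H(\psi_0)$ as small as we please, for which no dissipative weak solution exists on any interval $(0,T)$. Consequently every generalised dissipative solution with these data has $\mathfrak m\not\equiv0$ on every interval $(0,T)$.

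Theorem 2 answers the existence question negatively in the Leray–Hopf class. It also shows that $p>1$ cannot be replaced by $p=1$ in Theorem 1. The data are singular at one point if $d=2$ and along one segment if $d=3$. We make no claim about smooth data in three dimensions, or about solutions that violate both (3) and (4).

**Idea of Theorem 2.** The initial velocity stretches polymers near the segment at a rate $\sim 1/(t\log(1/t))$, which is not integrable at $t=0$. Without feedback the stress would become infinite at once, much as in [BG]. The feedback limits the stress to a definite level. We show that a fixed amount of stress at a later time is then carried by polymers that were close to the segment at an arbitrarily early time. Their total mass tends to zero, which contradicts the integrability of $|q|^2\psi$.

## 2. Moment equations and proof of Theorem 1

Put $\mathcal L=\partial_t+u\cdot\nabla-\mu\Delta$. Let $\phi(q)$ be smooth, with $|\phi|+(1+|q|)|\nabla\phi|+|\nabla^2\phi|$ bounded. Then $\langle\phi\rangle=\int\phi\psi\,dq$ is bounded. It lies in $L^2H^1$, because $|\nabla\langle\phi\rangle|^2\le C\int|\nabla_x\psi|^2/\psi\,dq$. Cutting off in $q$ and using dominated convergence in (2) gives

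$$\mathcal L\langle\phi\rangle=\big\langle((\nabla u)q-q)\cdot\nabla\phi+\Delta\phi\big\rangle,\tag{5}$$

with the Neumann condition. The usual chain rule applies to (5). We also use its local version, proved by mollification, for bounded functions in $L^2H^1$ with time derivative in $L^1+L^2H^{-1}$.

Set
$$\Sigma=\mathrm{Id}+\sigma,\qquad \rho=\operatorname{tr}\Sigma,\qquad \Sigma_K=\mathrm{Id}+\Big\langle\frac{q\otimes q}{1+|q|^2/K}\Big\rangle,\qquad\rho_K=\operatorname{tr}\Sigma_K .$$
Then $\Sigma_K\uparrow\Sigma$ as $K\to\infty$, $\rho_K\le d+K$, and, uniformly in $K$,
$$|\mathcal L\Sigma_K|\le C(1+|\nabla u|)\rho_K.\tag{6}$$

The entropy bound gives $\rho\in L^\infty L^1$. In the manner of Boccardo and Gallouët [BoG], test the equation for $\rho_K$ with $\rho_K^{-1/3}$. For $f=\rho_K^{1/3}$ this gives
$$\iint|\nabla f|^2\le C+C\iint(1+|\nabla u|)f^2\le C+C\Big(\iint f^4\Big)^{1/2}.$$
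Also $\iint f^4\le\int\|f\|_{L^3}^2\|f\|_{L^6}^2\,dt\le C+C\iint|\nabla f|^2$. Hence
$$\iint\rho^{4/3}\le C,\tag{7}$$
where $C$ depends on the solution only through $\|\rho\|_{L^\infty L^1}$ and $\|\nabla u\|_{L^2L^2}$. So far we have used only (2).

**Proof of Theorem 1.** The construction in [DS, §4] provides approximations $(u^n,\psi^n)$ with the following properties. Each $\psi^n$ solves (2) with velocity $u^n$ and datum $\psi_0$. The bounds in the definition of weak solution hold uniformly in $n$. Finally, $\psi^n\to\psi$ in $L^1$, and $\sigma(\psi^n)\to\sigma(\psi)+\mathfrak m$ weakly-* as measures.

Part 1 follows by applying (7) to $\psi^n$ and to $\psi$.

For part 2, let
$$\phi_R=\frac{(1+|q|^2)^2}{R+1+|q|^2},\qquad \phi=\frac{\phi_R}{1+\phi_R/K}.$$
Then $(1+|q|)|\nabla\phi|+|\nabla^2\phi|\le C\phi$, uniformly in $R,K\ge1$. Put $f=(\int\phi\psi^n\,dq)^{p/2}$. By (5) and Ladyzhenskaya's inequality,
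$$\tfrac d{dt}\|f\|^2+c\|\nabla f\|^2\le C\int(1+|\nabla u^n|)f^2\le\tfrac c2\|\nabla f\|^2+C(1+\|\nabla u^n\|^2)\|f\|^2 .$$
Gronwall's lemma and the limit $K\to\infty$ give
$$\Big\|\int\phi_R\psi^n\,dq\Big\|_{L^\infty L^p\cap L^{2p}_{t,x}}\le C\Big\|\int\phi_R\psi_0\,dq\Big\|_{L^p},$$
with $C$ independent of $n$ and $R$. The right side tends to $0$ as $R\to\infty$, by dominated convergence. Since $\phi_R\ge|q|^2/2$ for $|q|^2\ge R$, the tails of $|q|^2\psi^n$ are uniformly small. Thus $\sigma(\psi^n)\to\sigma(\psi)$ in $L^1$, and $\mathfrak m=0$. Taking $R=1$ gives the stated integrability. ∎

## 3. The data for Theorem 2

We take $d=3$. The case $d=2$ is treated at the end of Section 8.

Write $x=(y,z)\in\mathbb R^2\times\mathbb R$. After a translation, $\Omega_0=\{|y|<4\ell,\ |z|<4\ell\}\Subset\Omega$ for some small $\ell>0$. All times below are small. Put
$$s=\log\frac1t,\qquad\tau=\log s,\qquad m(t)=\frac1{s\,\tau^{3/4}},\qquad g(t)=\frac{\dot m}{2m}=\frac1{2ts}\Big(1+\frac3{4\tau}\Big),$$
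and define $t_j$ by $\tau(t_j)=j$. Let $J=\operatorname{diag}(1,-1,0)$. Fix a smooth cutoff $\omega:\mathbb R\to[0,1]$ that equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$.

Let $\Gamma_\lambda(y)=(4\pi\lambda)^{-1}e^{-|y|^2/4\lambda}$ and $G(t,y)=\Gamma_{\mu t}(y)$. Let $B_t$ be Brownian motion in $\mathbb R^3$ with generator $\mu\Delta$, started uniformly on the segment $\{y=0,\ |z|\le\ell\}$. Its density $H(t,x)$ satisfies $H\le c_0G$, where $c_0=1/(2\ell)$.

Let $\psi_0(x,\cdot)$ be the centred Gaussian density with covariance
$$\sigma_0=\mathrm{Id}+\alpha(x)\,e_1\otimes e_1,\qquad \alpha(x)=\sum_{j\ge j_1}e^{-j}j^{-2}H(t_j,x).$$
Then $\mathcal H(\psi_0)\le\frac12\int\alpha$, which is small when $j_1$ is large. Also $\alpha+|\nabla\alpha|\le C|y|^{-3}$ on $\Omega$.

The velocity $u_0$ is the initial value of a reference flow. Below, $\nabla^\perp=(\partial_2,-\partial_1,0)$, and $\nabla_yV$ is the matrix $\nabla V=(\partial_jV_i)$ with its third column set to zero.

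**Lemma 3.** There are a smooth field $V=\nabla^\perp\Psi$, defined for small $t>0$ with $\Psi$ supported in $\{|y|,|z|\le2\ell\}$, and an arbitrarily small divergence-free $u_0\in L^2$, such that

- **(V1)** $|(t\partial_t)^i\partial_z^l\nabla_y^j\Psi|\le C_{ijl}\,s(t)^l\,(t+|y|^2)^{-j/2}/s(t+|y|^2)$;
- **(V2)** $\|V(t)-u_0\|^2\le C/s$;
- **(V3)** $\partial_tV-\nu\Delta V+\nabla\Pi_V=\operatorname{div}(mH\,e_1\otimes e_1+R)$ in $\Omega$, with $\|R\|\le Ct^{-1/2}s^{-3/2}$;
- **(V4)** $\int G\,\nabla_yV\,dy=\chi(t,z)\,gJ+O(t^{-1}s^{-2})$, where $0\le\chi\le1$ and $\chi=1$ for $|z|\le\ell$.

*Proof.* Let $\phi_\lambda=\Delta_y^{-1}\Gamma_\lambda$ and $P_\lambda=\partial_1\partial_2\phi_\lambda=-\int_\lambda^\infty\partial_1\partial_2\Gamma_{\lambda'}\,d\lambda'$. Then $\partial_\lambda P_\lambda=\Delta P_\lambda$ and $\|P_\lambda\|_{L^2_y}=C\lambda^{-1/2}$. Moreover
$$|\nabla^jP_\lambda|\le C(\lambda+|y|^2)^{-1-j/2},\qquad |P_\lambda|\le C|y|^2(\lambda+|y|^2)^{-2},$$
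$$\nabla^\perp P_\lambda=\partial_1\Gamma_\lambda\,e_1-\nabla\partial_1^2\phi_\lambda,\qquad\int G\,\nabla\nabla^\perp P_\lambda\,dy=-\frac{J}{32\pi(\lambda+\mu t)^2}.\tag{8}$$

Put $\chi(t,z)=\omega\big(s(t)(|z|-\ell)\big)$ and $a(t)=32\pi(\nu+\mu)\,tg(t)+c_0m(t)/(2\mu)$. For small $\lambda_0$, define $\Psi=\omega(|y|/\ell)\Psi_1$, where
$$\Psi_1=c_0m(t)\chi(t,z)\int_0^tP_{\nu(t-t')+\mu t'}\,dt'-\int_{\nu t}^{\lambda_0}a(\lambda)\chi(\lambda,z)P_\lambda\,d\lambda .$$
Let $u_0$ be $\nabla^\perp\Psi$ at $t=0$.

Since $a\le C/s$, the bounds on $P_\lambda$ give (V1). They also give $|u_0|\le C/(|y|s(|y|^2))$, a square-integrable bound. Hence $\|u_0\|\to0$ as $\lambda_0\to0$. The difference $|V-u_0|$ obeys the same bound for $|y|^2\le t$, and is at most $Ct/(s|y|^3)$ elsewhere. This proves (V2).

We have $|\partial_t(a\chi)|+|\partial_t(m\chi)|\le C/(ts^2)$. An integration by parts in $\lambda$ therefore gives
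$$(\partial_t-\nu\Delta)\Psi=c_0m\chi P_{\mu t}+O_{L^2(\Omega)}(t^{-1/2}s^{-2}).$$
Here the terms containing $\partial_z^2$ or arising from the cutoff in $y$ are $O(s^2)$. By (8),
$$\chi\nabla^\perp P_{\mu t}=\operatorname{div}(\chi G\,e_1\otimes e_1)-\nabla(\chi\,\partial_1^2\phi_{\mu t})+\partial_1(\partial_z\chi\,\partial_1\phi_{\mu t})\,e_3 .$$
Now $\|\partial_z\chi\,\partial_1\phi_{\mu t}\|\le Cs^2$ and $\|c_0\chi G-H\|\le Ct^{-1/2}s^{-1/2}$. This proves (V3).

Finally, (8) gives
$$\int G\,\nabla_yV\,dy=\frac{\chi\,(a-c_0m/(2\mu))}{32\pi(\nu+\mu)t}\,J+O(t^{-1}s^{-2}),$$
which is (V4). ∎

From (V1) we record
$$\begin{gathered}|\nabla V|\le Cg,\qquad|\nabla_yV|\le C|y|^{-2},\qquad|\partial_zV|\le Ct^{-1/2},\\ \sup_z\|\nabla V\|_{L^2_y}\le Ct^{-1/2}s^{-1},\qquad\|V\|_{L^4}^2\le Ct^{-1/2}s^{-2}.\end{gathered}\tag{9}$$

**From now on, suppose that $(u,\psi)$ is a dissipative weak solution with these data.** We extend $u$ by zero outside $\Omega$. Constants $c,C>0$ may depend on this solution, but not on the times, scales and sets that vary below.

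## 4. Energy estimates

Define $w=u-V$, $\mathcal K_t=\{x\in\Omega:|y|<t^{1/4}\}$, and
$$N(t)=\int_{\mathcal K_t}\rho,\qquad Y(t)=\int\operatorname{tr}(\sigma(t)-\sigma_0),\qquad W(t)=\int\Sigma:\nabla V,\qquad b(t)=\int H\,\partial_1w_1 .$$
Note that $|b|\le Ct^{-1/2}\|\nabla w\|$.

**Lemma 4.** For small $t$,
$$\|w(t)\|^2+N(t)+\int_0^t(\|\nabla u\|^2+\|\nabla w\|^2)\le \frac Cs,\qquad|W(t)|\le\frac C{ts^2},\tag{10}$$
$$N(t)\le\mathcal E(t)+\frac C{s\tau^2},\qquad\text{where}\quad\mathcal E(t):=\int_0^t\big(2W+2mb-\nu\|\nabla w\|^2\big).\tag{11}$$

*Proof.* By weak continuity and lower semicontinuity, it suffices to treat a.e. $t$.

*Step 1.* We claim that for some $c>0$,
$$\|u(t)\|^2+Y(t)+2\nu\int_0^t\|\nabla u\|^2\le\|u_0\|^2+Ct^c.\tag{12}$$
This is immediate from (3). To deduce it from (4), we must show that
$$\iint\psi(t)\log\psi(t)\ge\iint\psi_0\log\psi_0-Ct^c.$$

Let $\phi=(1-\omega(K|y|))(K+\log\psi_0)_+-K$. The function $\phi+K$ is supported in $|q|\le K^C$ and has Lipschitz constant at most $K^C$. So (2) gives $|\iint(\psi(t)-\psi_0)\phi|\le K^C\sqrt t$. Since $\psi_0\le1$,
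$$\log\psi_0-K\omega(K|y|)\le\phi\le\max(\log\psi_0,-K).$$
In particular $\int e^{\phi-t|q|^2}dq\le1+Ce^{-K}t^{-3/2}$. Jensen's inequality now yields
$$\begin{aligned}\iint\psi(t)\log\psi(t)&\ge\iint\psi(t)(\phi-t|q|^2)-Ce^{-K}t^{-3/2}\\&\ge\iint\psi_0\log\psi_0-C\big(K^{-1}+K^C\sqrt t+e^{-K}t^{-3/2}\big).\end{aligned}$$
Take $K=t^{-c}$ with $c$ small.

*Step 2.* Take $K=t^{-1/4}$. By (6), $\int\rho_K(t)\ge\int\rho_K(0)-CK\sqrt t$. Hence
$$N(t)\le\int(\rho-\rho_K)(t)+CK|\mathcal K_t|\le Y(t)+\int(\rho-\rho_K)(0)+Ct^{1/4}.$$
At time zero, $\rho-\rho_K\le C\min\{1+\alpha,(1+\alpha)^2/K\}$. The terms of $\alpha$ with $t_j\ge t^{1/8}$ sum to at most $Ct^{-1/8}$. The other terms have total integral at most $C/(s\tau^2)$. Therefore
$$N(t)\le Y(t)+C/(s\tau^2).\tag{13}$$

*Step 3.* Fix $t$ and test (1) with the time-independent field $\varphi=V(t^{1/4})$. This gives $(u(t)-u_0,\varphi)=O(t^{1/4})$. By (12) and (V2),
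$$\|u(t)-\varphi\|^2+Y(t)+2\nu\int_0^t\|\nabla u\|^2\le\|u_0-\varphi\|^2+Ct^c\le C/s .$$
Together with (13), (V2) and (9), this proves (10).

*Step 4.* Test (1) with $V$ on $(t',t)$, let $t'\to0$, and use (12) and (V3). We obtain
$$\|w(t)\|^2+Y(t)\le2\int_0^t\Big(W+mb-\nu\|\nabla w\|^2+\int R:\nabla w-\int u\otimes u:\nabla V\Big)+Ct^c .$$
Here $\int u\otimes u:\nabla V=\int w\otimes w:\nabla V-\int V\otimes V:\nabla w$. Apply Ladyzhenskaya's inequality in $y$, together with (9) and (10). The last two spatial integrals in the display are then bounded by
$$Ct^{-1/2}s^{-3/2}\|\nabla w\|\le\tfrac\nu2\|\nabla w\|^2+C/(ts^3).$$
Now (13) gives (11). ∎

We need two further tools. First, suppose $0\le a_t(y)\le C/t$ and $\int a_t\,dy\le C$. Split $v\in H^1_0$ at the horizontal frequencies $1/(s\sqrt t)$ and $1/\sqrt t$. Estimate the two lower parts in $L^\infty_y$ and the top part in $L^2_y$. This gives the first inequality below, and (10) then gives the second:
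$$\int a_t|v|^2\le C\tau\|\nabla v\|^2+\frac{C\|v\|^2}{ts^2},\qquad\int_0^t\!\!\int a_{t'}|u|^2\,dx\,dt'\le\frac{C\tau}s.\tag{14}$$

Second, subtract (V3) from (1) and test with $\varphi=\operatorname{curl}\Phi$, where $\Phi$ has compact support in space-time. This gives
$$\Big|\iint(\Sigma-mH\,e_1\otimes e_1):\nabla\varphi\Big|\le C\iint\Big[|\nabla w|\big(|\partial_t\Phi|+|\nabla\varphi|\big)+\big(|u|^2+|R|\big)|\nabla\varphi|\Big].\tag{15}$$

## 5. Concentrated stress does almost no work

In three dimensions we cannot rule out concentrations of $\Sigma$. The next lemma shows that their contribution against trace-free matrix fields is small. Its use of one-dimensional projections is inspired by DiPerna and Majda [DM].

**Lemma 5.** Fix bounded space-time cylinders $Q'\Subset Q$. Let $k$ be large and $\Lambda=k^{1/50}$. Suppose that on $Q$ the field $u$ is divergence-free, $\Sigma\ge0$ is symmetric, $\rho=\operatorname{tr}\Sigma$, and
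$$k\big(\partial_tu+\operatorname{div}(u\otimes u)-\nu\Delta u\big)+\nabla\Pi=\operatorname{div}\Sigma,\qquad\|u\|_{L^2H^1}\le\Lambda/k,\qquad\|\rho\|_{L^1}\le\Lambda .$$
Suppose there is $\varrho\in L^2H^1$ with $\mathcal L\varrho\in L^1$ and
$$0\le\varrho\le\min(\rho,e^{6k}),\qquad\|\rho-\varrho\|_{L^1}\le1/k,\qquad\mathcal L\varrho\ge-C(k^{-1}+|\nabla u|)\varrho .$$
Let $\vartheta:Q\to[0,1]$ be measurable, with $\vartheta=0$ where $\rho\le ck^{1/8}$ and $\vartheta=1$ where $\rho\ge k$. Then every trace-free matrix field $\Xi$ supported in $Q'$ satisfies
$$\Big|\iint\vartheta\,\Sigma:\Xi\Big|\le Ck^{-1/25}\|\Xi\|_{C^2}.$$

*Proof.* Trace-free symmetric matrices are spanned by symmetric products of orthogonal vectors. After a partition of unity and a rotation, it suffices to bound $\iint\vartheta\,\zeta\,\Sigma_{13}$. Here $\|\zeta\|_{C^2}\le1$, and the spatial support of $\zeta$ lies in a small cube with square base $D$. Write $x=(x',x_3)$. All estimates below are on fixed interior neighbourhoods of $\operatorname{supp}\zeta$.

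*Step 1: level sets.* For $1\le l\le k$ put
$$\varphi_l=\frac{\varrho}{\sqrt{l+\varrho}},\qquad f_l=(l+\varrho)^{1/4}-l^{1/4}.$$
Then $f_l^2\le\varphi_l\le\min(\varrho/\sqrt l,\sqrt\varrho)$, and the chain rule gives
$$\mathcal L\varphi_l\ge4\mu|\nabla f_l|^2-C(k^{-1}+|\nabla u|)\varphi_l.$$
We have $\|\varphi_l\|_{L^1}\le\Lambda/\sqrt l$ and $\|\varphi_l\|_{L^2}\le\sqrt\Lambda$. Testing with cutoffs therefore gives
$$\|\mathcal L\varphi_l\|_{L^1}+\|\nabla f_l\|_{L^2}^2+\|\varphi_l\|_{L^\infty L^1}\le C\Lambda/\sqrt l .\tag{16}$$
The parabolic Sobolev inequality yields $\iint f_l^{10/3}\le C(\Lambda/\sqrt l)^{5/3}$. Hence $|\{\varrho>l\}|\le C(\Lambda/l)^{5/3}$. Summing over dyadic levels and using $\|\rho-\varrho\|_{L^1}\le1/k$, we get
$$\iint_{\{\rho>ck^{1/8},\ \varrho\le k\}}\rho\le C\Lambda^2k^{-1/12}.\tag{17}$$

*Step 2: slices.* Put $\delta=\Lambda/\sqrt k$ and $h(t,x_3)=\int\zeta_1(x')\varphi_k\,dx'$, where $\zeta_1$ is a cutoff equal to $1$ on $D$. By (16),
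$$\partial_th-\mu\partial_3^2h=a-\partial_3j,\qquad j=\int\zeta_1\varphi_ku_3\,dx',\qquad\|a\|_{L^1}+\|h\|_{L^\infty L^1}\le C\delta .$$
On each two-dimensional slice, $\|u\|_{L^k}\le C\sqrt k\,\|u\|_{H^1}$. Since $\varphi_k\le e^{3k}$, Hölder's inequality gives
$$|j|\le C\|u\|_{L^k_{x'}}\,h^{1-1/k}.$$
Thus $\|j/(1+h)\|_{L^2}\le C\delta$. The function $v=\log(1+h)$ solves
$$\partial_tv-\mu\partial_3^2v=\mu|\partial_3v|^2+\frac a{1+h}-\partial_3\frac j{1+h}-\frac{j\,\partial_3v}{1+h}.$$
Testing with a cutoff gives $\|\partial_3v\|_{L^2}^2\le C\delta$. Hence $\beta=1-\omega(v)$ satisfies
$$\partial_t\beta=a_1+\partial_3j_1,\qquad\|a_1\|_{L^1}+\|j_1\|_{L^2}^2+\|\beta\|_{L^\infty L^1}\le C\delta.\tag{18}$$

On slices where $\beta<1$ we have $\|f_k\|^2_{L^2(D)}\le h\le e^2$. Also $\varrho\le Cf_k^4$ where $\varrho>k$. Ladyzhenskaya's inequality on $D$ and (16) give
$$\iint_{\{x'\in D,\ \beta<1,\ \varrho>k\}}\rho\le C\delta.\tag{19}$$

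*Step 3: the momentum equation.* Let
$$S(t,x_3)=\int\zeta\,(\Sigma_{13}+k\nu\,\partial_3u_1-k\,u_1u_3)\,dx'.$$
Test the momentum equation with $(\partial_3(\zeta F),0,-\partial_1(\zeta F))$, where $F(t,x_3)$ is arbitrary. This gives
$$\partial_3^2S=\partial_t(\partial_3U_1+U_0)+\partial_3E_1+E_0,$$
with compactly supported functions satisfying $\|U_i\|_{L^2}+\|E_i\|_{L^1}+\|S\|_{L^1}\le C\Lambda$. Integrate twice in $x_3$, and multiply by a cutoff in $x_3$ equal to $1$ on $\operatorname{supp}S$. We obtain $S=\partial_tU+E$, with $U,E$ compactly supported and
$$\|U\|_{L^2H^1}+\|\partial_tU\|_{L^1}+\|E\|_{L^1L^\infty}\le C\Lambda .$$

Let $\bar U$ be $U$ truncated at $\pm k^{1/4}$, and put $\gamma=1-(1-\beta)\mathbf 1_{\{|U|<k^{1/4}\}}$. Since $\|U\|_{L^\infty L^1}\le C\Lambda$, we have $\|\gamma\|_{L^\infty L^1}\le C\Lambda k^{-1/4}$. Moreover
$$\gamma\,\partial_tU=\partial_t(U-\bar U)+\beta\,\partial_t\bar U.$$
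Testing (18) with mollifications of $\bar U$, we find
$$\Big|\iint\gamma S\Big|\le C\big(k^{1/4}\delta+\Lambda\sqrt\delta+\Lambda^2k^{-1/4}\big)\le C\Lambda^2k^{-1/4}.$$
The viscous part of $S$ contributes at most $C\Lambda\|\gamma\|_{L^2}$, and the convective part at most $C\Lambda^2/k$. Therefore
$$\Big|\iint\gamma\,\zeta\,\Sigma_{13}\Big|\le C\Lambda^2k^{-1/8}.$$

*Step 4.* It remains to bound $\iint|\zeta||\vartheta-\gamma|\rho$. The set $\{\rho\le ck^{1/8}\}$ contributes at most $Ck^{1/8}\|\gamma\|_{L^1}\le C\Lambda k^{-1/8}$. On $\{\varrho>k\}$ we have $|\vartheta-\gamma|\le1-\beta$, so (19) applies. The rest is covered by (17). The total is at most $C\Lambda^2k^{-1/12}\le Ck^{-1/25}$. ∎

## 6. The stress at scale $\sqrt t$

For a large integer $k$ put $r=e^{-k/2}$, $I_k=(e^{-k-1},e^{-k+1})$ and $\Lambda=k^{1/50}$. Split $V=V^{\rm in}+V^{\rm out}$, where
$$V^{\rm in}=\nabla^\perp\big(\omega(|y|/(R_0r))\,\Psi\big).$$
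By (V1) we can fix $R_0\ge1$ so that $|\nabla_yV^{\rm out}|\le g/2$ on $I_k$ for all large $k$.

For integers $i$ with $|ri|\le3\ell$, define
$$\mathcal S_i=I_k\times\{|y|<r^{2/3},\ |z-ri|<r\},\qquad Q_i=(e^{-k-2},e^{-k+2})\times\{|y|<3R_0r,\ |z-ri|<2r\},$$
$$D_{k,i}=\iint_{Q_i}\big(|\nabla u|^2+r^{-2}|u|^2\big),\qquad D_k=\sum_iD_{k,i}.$$
The *rescaled variables* on these sets are $(t/r^2,\ y/r,\ z/r-i)$.

Fix $0\le\eta\in C_c^\infty(-1,1)$ whose integer translates sum to $1$. Put $\eta_k(t)=\eta(s(t)-k)$ and $\zeta_i(z)=\eta(z/r-i)$.

**Proposition 6.** All but $O(n^{1-1/400})$ of the integers $k\in[n,2n)$ are *regular*, in the following sense. We have $D_k\le\Lambda^{1/4}k^{-2}$, and there is a splitting $\Sigma=\Sigma^\flat+\Sigma^\sharp$ into positive semidefinite parts for which all but $C/(r\Lambda)$ indices $i$ are *good*:

- **(G1)** $D_{k,i}\le r\Lambda^2k^{-2}$;
- **(G2)** $\iint_{\mathcal S_i}|\Sigma^\flat-GA_i|\le r^3k^{-1-1/25}$ for some constant matrix $A_i\ge0$;
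- **(G3)** $|\iint\Sigma^\sharp:\Xi|\le Cr^3k^{-1-1/25}$ for every trace-free $\Xi$ supported in $\overline{\mathcal S_i}\cap\{|y|\le2R_0r\}$ whose $C^2$ norm in the rescaled variables is at most $1$.

*Proof.* Put $\lambda=n^{-7/8}$, $\mathcal T(A)=\omega(\operatorname{tr}A)A$, and $\Sigma^\flat=\lambda G\,\mathcal T(\Sigma/(\lambda G))$. We first show that
$$\varepsilon_k:=\frac1{\lambda r^2}\sum_i\min_{A\ge0}\iint_{\mathcal S_i}|\Sigma^\flat-GA|\qquad\text{satisfies}\qquad\sum_{n\le k<2n}\varepsilon_k\le C\sqrt{n\log n}.\tag{20}$$
By dominated convergence it suffices to prove this with $\Sigma_K$ in place of $\Sigma$, uniformly in $K$.

Let $\mathbf M=\Sigma_K/(\lambda G)$. For smooth $\Theta$,
$$\mathcal L\big(G\Theta(\mathbf M)\big)=\lambda^{-1}D\Theta:\mathcal L\Sigma_K+(\Theta-D\Theta:\mathbf M)\,u\cdot\nabla G-\mu G\,D^2\Theta[\nabla\mathbf M,\nabla\mathbf M].$$
Suppose $|\Theta|+|\mathbf M||D\Theta|\le C$. By (6), the first two terms are at most $CG(1+|\nabla u|)+C|u||\nabla G|$. By (10), (14) and Cauchy–Schwarz, their integral over $n-1<s<2n+1$ is at most $C\sqrt{\log n}$.

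First take $\Theta(\mathbf M)=\sum_A\frac{\mathbf M:A}{1+\mathbf M:A}$, where $A$ runs through a basis of the symmetric matrices consisting of positive definite matrices. This function is bounded and concave on $\{\mathbf M\ge0\}$, and uniformly concave where $\operatorname{tr}\mathbf M\le2$. Integration against a fixed spatial cutoff bounds $\iint G|\nabla\mathbf M|^2\mathbf 1_{\{\operatorname{tr}\mathbf M\le2\}}$. Next take $\Theta=\mathcal T$. Writing $\mathcal T$ for $\mathcal T(\mathbf M)$, we obtain
$$\int_{\{n-1<s<2n+1\}}\int_{\Omega_0}\Big(G|\nabla\mathcal T|^2+|\mathcal L(G\mathcal T)|\Big)\le C\sqrt{\log n}.\tag{21}$$

Let $a_i(t)=r^{-1}\int\omega(|y|/\ell)\,\zeta_i\,G\,\mathcal T\,dx$. On the sections of $\mathcal S_i$, the Poincaré inequality with weight $G$ has constant $Cr$, and it controls $\mathcal T-a_i(t)$. Since $\partial_zG=0$, we also have
$$r\sum_i\int_{I_k}|\dot a_i|\le C\int_{I_k}\int_{\Omega_0}\Big(|\mathcal L(G\mathcal T)|+t^{-1/2}G\,(|u|+|\nabla\mathcal T|)\Big)+Cr .$$
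The term $Cr$ accounts for Gaussian tails. Consequently $\varepsilon_k$ is bounded by the same right side. Sum in $k$ and use (14), (21) and Cauchy–Schwarz. This proves (20).

By (10) and (14), $\sum_{n\le k<2n}D_k\le C(\log n)/n$. So all but $O(n^{1-1/400})$ of these $k$ satisfy both $D_k\le\Lambda^{1/4}k^{-2}$ and $\varepsilon_k\le k^{-1/4}$.

Fix such a $k$. By (10), $\sum_i\iint_{Q_i}\rho\le Cr^2/k$. By Chebyshev's inequality, all but $C/(r\Lambda)$ indices satisfy (G1), (G2) and $\iint_{Q_i}\rho\le\Lambda r^3/k$.

For these indices, apply Lemma 5 in the rescaled variables to $ru$ and $kr^2\Sigma$, with
$$\varrho=\frac{kr^2\rho_K}{1+r^{12}\rho_K},\qquad\vartheta=1-\omega\Big(\frac\rho{\lambda G}\Big).$$
The differential inequality for $\varrho$ follows from (6) and concavity. For $K$ large, (7) shows that the rescaled $L^1$ norm of $kr^2\rho-\varrho$ is at most $Ckr\le1/k$. The conditions on $\vartheta$ hold because $kr^2\lambda G\asymp k^{1/8}$ on $Q_i$. Scaling back gives (G3). ∎

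**Proposition 7.** There are numbers $e_k\ge0$ with $\sum_{n\le k<2n}e_k\le Cn^{-1-1/400}$ such that
$$\int\eta_k(W-gN)\,dt\le e_k,\tag{22}$$
$$\int\eta_k\big(W-\tfrac12gN\big)\,dt\le C\int_{I_k}g\big(m+\sqrt t\,\|\nabla w\|\big)\,dt+e_k.\tag{23}$$

*Proof.* For irregular $k$ take $e_k=Ck^{-2}$, by (10). Let $k$ be regular, and call a quantity *negligible* if it is $O(k^{-2}\Lambda^{-1/8})$. By (9), up to a negligible error,
$$\int\eta_kW=\iint_{\mathcal S}\eta_k\,\Sigma:\nabla_yV,\qquad\mathcal S=\bigcup_i\mathcal S_i.$$
The time sections of $\mathcal S$ lie in $\mathcal K_t$.

To prove (23), use $\Sigma:\nabla_yV^{\rm out}\le\frac12g\rho$, and apply (15) to $\varphi=\eta_kV^{\rm in}$. For this field, $|\partial_t\Phi|+|\nabla\varphi|\le Cg$ on a spatial support of volume $O(r^2)$. The convective term is $O(D_k/k)$, and $r\|R\|\le Cm$. This gives (23).

To prove (22), choose $\theta(z)\in[0,1]$ equal to $1$ on every $\mathcal S_i$ that is not good, with
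$$|\partial_z^j\theta|\le C_j(r\sqrt\Lambda)^{-j},\qquad|\operatorname{supp}\theta|\le C\Lambda^{-1/2}.$$
Put $P=\sum_i(1-\theta)\zeta_i\Sigma^\flat$. Only good indices contribute, and $0\le P\le\Sigma$. Use (G2), (V4) and $A_i:J\le\operatorname{tr}A_i$, and then (G2) again. Up to a negligible error, this gives
$$\iint_{\mathcal S}\eta_kP:\nabla_yV\le\iint_{\mathcal S}\eta_k\,g\operatorname{tr}P.$$
Also $(\Sigma-P):\nabla_yV^{\rm out}\le g\operatorname{tr}(\Sigma-P)$. It remains to show that $\iint\eta_k(\Sigma-P):\nabla_yV^{\rm in}$ is negligible.

On the support of $V$ we have $\Sigma-P=(1-\theta)\Sigma^\sharp+\theta\Sigma$. The first part is negligible by (G3), applied to $\Xi=kr^2\eta_k(1-\theta)\zeta_i\nabla_yV^{\rm in}$.

For the second part, test (1) with the divergence-free field $\varphi=\eta_k\theta V^{\rm in}$. It satisfies
$$r|\partial_t\varphi|+|\nabla\varphi|+\sqrt\Lambda\,|\partial_z\varphi|\le C/(kr^2),$$
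and its support has measure at most $Cr^4\Lambda^{-1/2}$. Hence
$$\begin{aligned}\Big|\iint\eta_k\theta\,\Sigma:\nabla_yV^{\rm in}\Big|&\le C\iint\big(\rho|\partial_z\varphi|+|u||\partial_t\varphi|+(|\nabla u|+|u|^2)|\nabla\varphi|\big)\\&\le C\big(k^{-2}\Lambda^{-1/2}+k^{-1}\Lambda^{-1/4}D_k^{1/2}+k^{-1}D_k\big).\end{aligned}$$
This is negligible. ∎

Define $\mathcal D(t',t)=\int_{t'}^t\|\nabla w\|^2/m$.

**Proposition 8.** For small $0<t'<t$,
$$\nu\,\mathcal D(t',t)\le C+2\int_{t'}^tb,\qquad\qquad\int_0^ts\,\|\nabla w\|^2\le C\tau(t)^{-1/2}.\tag{24}$$

*Proof.* Let $X=\mathcal E/m$. By (10) and (11), $-C\le X\le C\tau^{3/4}$. Moreover
$$\dot X=\frac2m(W-g\mathcal E)+2b-\frac\nu m\|\nabla w\|^2 .\tag{25}$$
In upper bounds we may replace $-g\mathcal E/m$ by $-gN/m$. By (11) the error is at most $Cg\tau^{-5/4}$, which is integrable at $t=0$.

We will sum (22) and (23) against weights that, on each $I_k$, are $O(k\log k)$ and vary by a factor $1+O(1/k)$. The total error is bounded, uniformly in the time interval, for three reasons:

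- $\sum_k e_k\,k\log k<\infty$;
- $\int_{I_k}(|W|+gN)\le Ck^{-2}$, so freezing the weight on each block costs $\sum_kO(k^{-2}\log k)$;
- the incomplete blocks at the two ends cost $O(k^{-1}\log k)$.

Fix a final time $t$. Put $\epsilon=\tau^{-3/4}$, so that $\epsilon g\asymp m/t$, and put $\varpi(t')=\exp(-\int_{t'}^t\epsilon g)$. Multiply (25) by $\varpi$, and combine (22) and (23) with coefficients $1-\epsilon$ and $\epsilon$. This gives
$$\begin{aligned}X(t)-\varpi(t')X(t')&\le C+\int_{t'}^t\varpi\Big(C\epsilon g+C\frac{\|\nabla w\|}{\sqrt{t''}}-\frac\nu m\|\nabla w\|^2\Big)dt''\\&\le C+C\int_{t'}^t\varpi\,\epsilon g\le C.\end{aligned}$$
As $t'\to0$, $\varpi(t')$ is $O(\exp(-c\,\tau(t')^{1/4}))$, so $\varpi(t')X(t')\to0$. Hence $X\le C$.

Integrating (25) and using (22) now gives the first inequality in (24).

Since $2|b|\le\frac\nu2\|\nabla w\|^2/m+Cm/t$, it follows that $\mathcal D(t',t)\le C\tau(t')^{1/4}$. We have $s=\tau^{-3/4}/m$. Summing over dyadic ranges of $\tau$ gives the second inequality. ∎

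## 7. Lower bounds along Brownian paths

For a Brownian path $B$ with generator $\mu\Delta$, define $F=F(t_*,t)$ and $Z=Z(t_*,t)$ by
$$\partial_tF=(\nabla u(t,B_t)-\mathrm{Id})F,\quad F(t_*,t_*)=\mathrm{Id},\qquad Z=\exp\Big(\frac1{2\mu}\int_{t_*}^tu\cdot dB-\frac1{4\mu}\int_{t_*}^t|u|^2\Big).$$
We write $\mathbb E_{t_*,x}$ when the path starts from $x$ at time $t_*$. Plain $\mathbb E$ and $\mathbb P$ refer to the motion of Section 3, which has density $H$.

We use the superposition principle of Figalli and Trevisan [Tr, Theorem 2.5]. It concerns a narrowly continuous curve of probability measures on $\mathbb R^n$ that solves a Fokker–Planck equation whose drift and diffusion coefficients are integrable in space-time against the curve. Any such curve is the family of marginals of a solution of the corresponding martingale problem.

**Lemma 9.** Let $0\le t_*<t$ and let $S\subset\Omega_0$ be Borel. There is a function $0\le\psi^S(t)\le\psi(t)$ with $\iint\psi^S(t)\le|S|$ such that, for every Borel set $U$, as symmetric matrices,
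$$\int_U\sigma(\psi^S(t))\,dx\ge\int_S\mathbb E_{t_*,x}\big[Z\,F\sigma(t_*,x)F^T;\ B([t_*,t])\subset\Omega_0,\ B_t\in U\big]\,dx .$$

*Proof.* Choose $\zeta\in C_c^\infty(\Omega)$ equal to $1$ on $\Omega_0$, and put $\iota(x)=(\zeta(x)x,\zeta(x))\in\mathbb R^4$. The image of $\psi$ under $(x,q)\mapsto(\iota(x),q)$ solves a Fokker–Planck equation on $\mathbb R^7$. Its coefficients are the conditional expectations of those given by the chain rule. They are integrable, because $\int|\nabla u||q|\psi\,dq\le|\nabla u|\sqrt\rho$.

The superposition principle gives a path measure, which we normalise to have mass $|\Omega|$. The set $\iota(\Omega_0)$ is relatively open in $\iota(\overline\Omega)$, and each of its points has a single preimage. So, on paths that lie in $\iota(S)$ at time $t_*$, we obtain up to the exit time from $\Omega_0$ a process $(X,Q)$ satisfying
$$dX=u\,dt+\sqrt{2\mu}\,d\beta,\qquad dQ=(\nabla u-\mathrm{Id})Q\,dt+\sqrt2\,d\beta',$$
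where $\beta,\beta'$ are independent standard Brownian motions. Let $\psi^S(t)$ be the law of $(X_t,Q_t)$ restricted to those of these paths that have not exited. It has the first two stated properties.

Stop the process also when $\int_{t_*}|u|^2$ reaches a level $n$, and remove the drift of $X$ by Girsanov's theorem. Under the new measure, $X$ is a stopped Brownian motion. Its increments, those of $\beta'$, and the past at time $t_*$ are independent. The density of the old measure with respect to the new one is the stopped $Z$.

On unstopped paths, conditionally on $X$ and $Q_{t_*}$, the variable $Q_t$ is Gaussian with mean $FQ_{t_*}$. Its second moment therefore dominates $FQ_{t_*}\otimes FQ_{t_*}$. Integrate and let $n\to\infty$. ∎

Put
$$\mathcal C=\{\xi\in\mathbb R^3:\xi_1=1,\ |(\xi_2,\xi_3)|\le\tfrac12\},\qquad\mathcal I(t_*,t)=2\int_{t_*}^t\partial_1w_1(t',B_{t'})\,dt'.$$

**Lemma 10.** For small $t$ there are events $\mathcal G(t)$, decreasing in $t$, with $\mathbb P(\mathcal G(t)^c)\le C\tau^{-1/2}$, on which the following holds. The path stays in $\Omega_0$ up to time $t$, and $B_t\in\mathcal K_t$. For each $t_*\in(0,t)$ there is a random $\xi\in\mathcal C$ such that
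$$Z\operatorname{tr}(FAF^T)\ge c\,\frac{m(t)}{m(t_*)}\,e^{\mathcal I(t_*,t)}\,\xi\cdot A\xi\qquad\text{for all }A\ge0 .$$

*Proof. Step 1: averaging $\nabla V$.* By (V4) and (9), $\nabla V(t,B_t)-gJ$ is the sum of two terms:

- a term whose expected norm is $O(t^{-1}s^{-2})$;
- a term $\mathbf Y_t=O(g)$ that has mean zero given the vertical path.

The horizontal part of $B_t/\sqrt t$ is a stationary Ornstein–Uhlenbeck process in the time $\log t$. Its spectral gap gives $|\mathbb E\,\mathbf Y_t:\mathbf Y_{t'}|\le C\sqrt{t'/t}\,g(t)g(t')$ for $t'<t$. Hence the improper integral
$$\mathbf O(t)=\int_0^t\big(\nabla V(t',B_{t'})-gJ\big)\,dt'$$
exists in $L^1(\mathbb P)$, and $\mathbb E|\mathbf O(t)|\le Cs^{-1/2}$.

At the time where $s=n^8$ we thus have $\mathbb P(|\mathbf O|>1/n)\le Cn^{-3}$. Between two consecutive such times, $\mathbf O$ varies by at most $C/n$. So, outside an event of probability $Cs(t)^{-1/4}$, we have $|\mathbf O|\le Cs^{-1/8}$ throughout $(0,t]$.

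*Step 2: the event.* Fix a small $\epsilon_0>0$. Let $\mathcal G(t)$ be the event that, for all $t'\in(0,t]$,
$$B_{t'}\in\Omega_0\cap\mathcal K_{t'},\qquad|\mathbf O(t')|\le Cs(t')^{-1/8},\qquad|\log Z(0,t')|\le1,\qquad\int_0^{t'}\frac{|\nabla w(\cdot,B)|^2}g\le\epsilon_0 .$$
The first condition fails with probability $O(t)$, by Gaussian tail bounds. The third fails with probability at most $C\tau/s$, by (14) and Doob's inequality. The fourth fails with probability at most $C\tau^{-1/2}$, by (24) and $H/g\le Cs$.

*Step 3: asymptotic integration*, as in Hartman and Wintner [HW]. On $\mathcal G(t)$ write
$$F=(\mathrm{Id}+\mathbf O(t))\,\tilde F\,(\mathrm{Id}+\mathbf O(t_*))^{-1}.$$
Then $\partial_t\tilde F=(gJ+P)\tilde F$, where
$$|P-\nabla w|\le C+Cs^{-1/8}(g+|\nabla w|).$$
For small $t$ it follows that $\int_0^t|P|^2/g\le C\epsilon_0$ and $\int_0^t|P-\nabla w|\le C$.

Consider the vector $\tilde F(t',t)^Te_1=\lambda\,(1,v)$ as $t'$ decreases from $t$. It starts with $\lambda=1$ and $v=0$. In reversed time, as long as $|v|\le1$,
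$$(|v|^2)'\le-g|v|^2+C|P|^2/g,\qquad(\log\lambda)'=g+P_{11}+O(|P||v|).$$
Thus $|v|^2+\int g|v|^2\le C\epsilon_0$ throughout, and $\int|P||v|\le C$. Therefore
$$\lambda(t_*)^2\ge c\,\frac{m(t)}{m(t_*)}\,e^{\mathcal I(t_*,t)}.$$
Let $\xi$ be $(\mathrm{Id}+\mathbf O(t_*))^{-T}(1,v(t_*))$, normalised so that $\xi_1=1$. It lies in $\mathcal C$ when $\epsilon_0$ and $t$ are small. Since $Z\ge e^{-2}$, the claim follows. ∎

Fix $T_0=t_{j_0}$ so small that all the preceding estimates hold on $(0,T_0]$ and $\mathbb P(\mathcal G(T_0))\ge3/4$.

**Proposition 11.** Let $0<t_*<T_0$, $0<\kappa\le1$ and $S\subset\Omega_0$. Suppose that
$$\xi\cdot\sigma(t_*,x)\xi\ge\kappa\,m(t_*)H(t_*,x)\qquad\text{for }x\in S,\ \xi\in\mathcal C,$$
and that $f:=\mathbb P(B_{t_*}\notin S)\le1/4$. Then, for every $L\ge0$,
$$\frac\nu2\mathcal D(t_*,T_0)+\frac L2\le C+\log\frac1\kappa+Cf\,\tau(t_*)^{1/4}+Ce^L\iint|q|^2\psi^S(T_0).\tag{26}$$
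The constant $C$ is independent of $t_*,\kappa,S$ and $L$.

*Proof.* For $t_j\in(t_*,T_0]$ let $\mathcal A_j=\mathcal G(t_j)\cap\{B_{t_*}\in S\}$. Lemmas 9 and 10, the Markov property and (10) give
$$\mathbb E\big[\kappa e^{\mathcal I(t_*,t_j)};\mathcal A_j\big]\le\frac C{m(t_j)}\int_{\mathcal K_{t_j}}\operatorname{tr}\sigma(\psi^S(t_j))\le Cj^{3/4}.\tag{27}$$

Let $\mathbf t$ be the largest $t_j\in(t_*,T_0]$ for which $\mathcal A_j$ occurs, and let $\mathbf t=t_*$ if there is none. By (24),
$$\nu\,\mathcal D(t_*,T_0)\le C+\mathbb E\,\mathcal I(t_*,\mathbf t)+\mathbb E\,\mathcal I(\mathbf t,T_0).$$

We have $\mathbb P(\mathbf t<t)\le f+C\tau(t)^{-1/2}$ and $H\le C/t$. Also $m\,dt/t=\tau^{-3/4}|d\tau|$. Therefore
$$\mathbb E\,\mathcal I(\mathbf t,T_0)\le C\int_{t_*}^{T_0}\frac{\|\nabla w\|}{\sqrt t}\big(f+\tau^{-1/2}\big)^{1/2}dt\le\frac\nu2\mathcal D(t_*,T_0)+C+Cf\,\tau(t_*)^{1/4}.$$

For $\mathcal I=\mathcal I(t_*,\mathbf t)$ we use the inequality $a\le e^a$ in two forms:
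$$\mathcal I\le\log\tfrac1\kappa+3\log j+j^{-3}\kappa e^{\mathcal I}\quad\text{on }\{\mathbf t=t_j\},\ j>j_0,$$
$$\mathcal I\le\log\tfrac1\kappa-L+e^L\kappa e^{\mathcal I}\quad\text{on }\{\mathbf t=T_0\}.$$
For $j>j_0$ we have $\mathbb P(t_*<\mathbf t\le t_j)\le\mathbb P(\mathcal G(t_{j-1})^c)\le Cj^{-1/2}$. Hence $\sum_j\mathbb P(\mathbf t=t_j)\log j\le C$. Moreover $\mathbb P(\mathbf t=T_0)\ge1/2$. Taking expectations and using (27), we get
$$\mathbb E\,\mathcal I(t_*,\mathbf t)\le C+\log\frac1\kappa-\frac L2+Ce^L\iint|q|^2\psi^S(T_0).$$
Combining the three estimates proves (26). ∎

## 8. Proof of Theorem 2

We apply Proposition 11 twice.

**Step 1: the initial stress gives $\mathcal D(t_j,T_0)\le C\log j$.**

Start a Brownian motion at time $0$ with density $H(t_j,\cdot)$. At time $t\le t_j$ its density is $H(t+t_j,\cdot)\le CG(2t_j,\cdot)$. Consider the event that it stays in $\Omega_0$ up to time $t_j$, and that $Z(0,t_j)\ge1/2$ and $|F(0,t_j)-\mathrm{Id}|\le1/4$. By (10) and the first inequality in (14), this event fails with probability at most $Cs(t_j)^{-1/2}$.

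Let $S\subset\Omega_0$ be the set of endpoints at which the conditional probability of this event is at least $1/2$. We have
$$\sigma_0\ge e^{-j}j^{-2}H(t_j,\cdot)\,e_1\otimes e_1,\qquad H(2t_j,\cdot)\ge2^{-3/2}H(t_j,\cdot).$$
Lemma 9, applied on $[0,t_j]$ with initial set $\Omega_0$, therefore gives
$$\xi\cdot\sigma(t_j,x)\xi\ge c\,e^{-j}j^{-2}H(t_j,x)=c\,j^{-5/4}m(t_j)H(t_j,x)$$
for a.e. $x\in S$ and all $\xi\in\mathcal C$. The same comparison of densities gives $f\le Cs(t_j)^{-1/2}$. Now (26), with $t_*=t_j$, $\kappa=cj^{-5/4}$ and $L=0$, yields
$$\mathcal D(t_j,T_0)\le C\log j.\tag{28}$$

Put $m_k=m(e^{-k})$ and $d_k=\int_{I_k}\|\nabla w\|^2$. The sum of $1/(k\log k)$ over regular $k\le e^j-1$ is at least $c\log j$ for large $j$. By (28), the corresponding sum of $d_k/m_k$ is at most $C\log j$. Hence, for some constant $C$, infinitely many regular $k$ satisfy
$$d_k\le\frac{Cm_k}{k\log k}=Cm_k^2(\log k)^{-1/4}.\tag{29}$$

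**Step 2: at these scales the stress is comparable to $mH$ from below.**

For a symmetric matrix $A$ put $[A]=|A_{11}-A_{22}|+|A_{12}|+|A_{13}|+|A_{23}|$. The three horizontal second derivatives of $G$ are linearly independent on every open set. So $\operatorname{curl}(A\nabla G)$ vanishes on an open set only if $[A]=0$. In the rescaled variables we can therefore fix finitely many fields $\varphi_l=\operatorname{curl}\Phi_l$, with $\Phi_l$ compactly supported in $(1,2)\times\{|x|<1\}$, such that
$$[A]\le C\sum_l\Big|\iint G\,A:\nabla\varphi_l\Big|.$$

Let $k$ be regular and satisfy (29). Let $i$ be good, with $|ri|\le\ell-\sqrt r$. On $\mathcal S_i$ we have $mH=(1+o(1))\,c_0m_kG$. Insert the fields $\varphi_l$ in (15), and use (G1)–(G3). Uniformly in $i$, we get
$$[A_i-c_0m_k\,e_1\otimes e_1]\le C\Big(\frac1r\iint_{\mathcal S_i}\big(|\nabla w|^2+|R|^2\big)\Big)^{1/2}+o(m_k).$$
The integrals on the right sum over $i$ to at most $C(d_k+k^{-3})$. By (29), the left side is at most $c_0m_k/2$, except for at most $Cr^{-1}(\log k)^{-1/4}$ indices.

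Call the remaining indices *retained*. For them, since $A_i\ge0$,
$$\xi\cdot A_i\xi\ge(A_i)_{11}-|(A_i)_{12}|-|(A_i)_{13}|\ge c_0m_k/2\qquad(\xi\in\mathcal C).$$

For $t\in I_k$, let $S(t)$ be the set of $x$ such that, for some retained $i$,
$$(t,x)\in\mathcal S_i\qquad\text{and}\qquad|\Sigma^\flat-GA_i|+1\le c_0m_kG/5 .$$
Since $\sigma\ge\Sigma^\flat-\mathrm{Id}$ and $|\xi|^2\le5/4$, on $S(t)$ we have
$$\xi\cdot\sigma\xi\ge c_0m_kG/4\ge mH/8\qquad(\xi\in\mathcal C).$$
By (G2), Chebyshev's inequality and Gaussian tail bounds,
$$\frac1{|I_k|}\int_{I_k}\mathbb P(B_t\notin S(t))\,dt\le C(\log k)^{-1/4}+C\,\frac{k^{-1-1/25}+r^{4/3}}{m_k}\le C(\log k)^{-1/4}.$$
So we can choose $t_*\in I_k$ such that $S_k=S(t_*)$ satisfies the hypotheses of Proposition 11 with
$$\kappa=\tfrac18,\qquad f\le C\tau(t_*)^{-1/4},\qquad|S_k|\le Cr^{4/3}.$$

**Step 3: the contradiction.**

For these $k$ and every $L\ge0$, (26) gives
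$$\frac L2\le C+Ce^L\iint|q|^2\psi^{S_k}(T_0),$$
with $C$ independent of $k$ and $L$. But $\psi^{S_k}(T_0)\le\psi(T_0)$, and its total mass is at most $|S_k|$. Thus, for every $K$,
$$\iint|q|^2\psi^{S_k}(T_0)\le K^2|S_k|+\iint_{\{|q|>K\}}|q|^2\psi(T_0).$$
Since $|S_k|\to0$ and $|q|^2\psi(T_0)$ is integrable, the left side tends to $0$ as $k\to\infty$. Hence $L/2\le C$ for every $L$, which is absurd. This proves non-existence for $d=3$.

**The case $d=2$.** Define the data by the formulas of Section 3, with $\chi\equiv1$ and $H=c_0G$. A planar dissipative weak solution extends to a $z$-independent one on $\Omega\times(\mathbb R/2\ell\mathbb Z)$: take the velocity $(u,0)$, and multiply $\psi$ by the standard Gaussian density in $q_3$.

The proof above applies on this domain, with $\Omega_0=\{|y|<4\ell\}\times(\mathbb R/2\ell\mathbb Z)$, after two adjustments:

- In Section 6, take $r=(1+o(1))e^{-k/2}$ with $2\ell/r$ an integer, so that the $\zeta_i$ form a partition of unity on the circle.
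- In Lemma 9, replace the coordinate $z$ in $\iota$ by $(\cos(\pi z/\ell),\sin(\pi z/\ell))$.

Finally, a generalised dissipative solution whose defect vanished on some interval $(0,T)$ would be a weak solution satisfying (3) there. This has just been excluded, and Theorem 2 is proved. ∎
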